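\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}

\title{On Fano-Enriques Threefolds of Genus Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of A.~Sarikyan. The first says that a general Fano-Enriques threefold covered by an intersection of three quadrics is not rational. We write down a standard conic bundle birational to it by three equations. The second describes the Mori fibre spaces birational to a Fano-Enriques threefold covered by a smooth double quadric. We prove it directly, with no appeal to rigidity theorems for singular del Pezzo fibrations.
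\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\mathbb{C}$, and varieties are projective except in local arguments.

The study of threefolds having an Enriques surface as a hyperplane section was begun by G.~Fano \cite{Fano} and taken up again by A.~Conte and J.~P.~Murre \cite{CM}. It leads to the following class of varieties.

\begin{definition}
A {\itshape Fano-Enriques threefold} is a threefold $X$ with canonical singularities such that $K_X$ is not Cartier, while $-K_X\sim_{\Q}H$ for an ample Cartier divisor $H$. Its {\itshape genus} is $\frac12H^3+1$.
\end{definition}

The class $K_X+H$ has order two, so it defines a double covering $\pi\colon V\to X$, called the {\itshape canonical covering}. We denote its involution by $\sigma$. The threefolds with smooth $V$ form fourteen families, found by L.~Bayle \cite{Bayle} and T.~Sano \cite{Sano}. In each of them $\sigma$ has eight fixed points $p_1,\ldots,p_8$, and their images $q_1,\ldots,q_8$ are singular points of type $\frac12(1,1,1)$.

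\begin{theorem}[{\cite[Corollary 18]{Cheltsov}}]
If $V$ is smooth, then $X$ is rational, except possibly when $V$ is
\begin{itemize}
\item[\textup{i)}] a double quadric with a branch surface of degree $8$;
\item[\textup{ii)}] an intersection of three quadrics in $\P^6$;
\item[\textup{iii)}] a double covering of $(\P^1)^3$ with a branch surface of degree $(2,2,2)$.
\end{itemize}
\end{theorem}

The genus in these cases is $2$, $3$ and $4$. I.~Cheltsov conjectured that $X$ is then never rational \cite[Conjecture 19]{Cheltsov}. For a general member of the family iii) this had been shown by L.~Picco Botta and A.~Verra \cite{BV}. The families ii) and i) are the subject of the two main theorems of A.~Sarikyan \cite{Sarikyan}, and our aim is to prove both of them more simply.

\begin{maintheorem}[\cite{Sarikyan}]\label{main1}
A general Fano-Enriques threefold whose canonical covering is a smooth intersection of three quadrics in $\P^6$ is not rational.
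\end{maintheorem}

\begin{maintheorem}[\cite{Sarikyan}]\label{main2}
Suppose that the canonical covering of $X$ is a smooth double quadric with a branch surface of degree $8$. Then for each $i=1,\ldots,8$ there is a Sarkisov link of type I
\[
\xymatrix{
&\widetilde{X}_i\ar@{-->}[r]^{\psi_i}\ar[ld]_{\kappa_i}&U_i\ar[d]^{f_i}\\
X&&\P^1
}
\]
in which $\kappa_i$ is the Kawamata blow-up of $q_i$, the map $\psi_i$ is a flop, and $f_i$ is a Mori fibre space with general fibre a del Pezzo surface of degree $1$.

Put $\rho_i=\psi_i\circ\kappa_i^{-1}$. For every birational map $\Phi\colon X\dashrightarrow W$ to a Mori fibre space $h\colon W\to B$ one of the following holds:
\begin{itemize}
\item $B$ is a point and $\Phi$ is an isomorphism;
\item there are an index $i$ and an isomorphism $\omega\colon\P^1\to B$ such that the birational map $\chi=\Phi\circ\rho_i^{-1}$ satisfies $h\circ\chi=\omega\circ f_i$.
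\end{itemize}
\end{maintheorem}

A birational map of Mori fibre spaces is a {\itshape square equivalence} if it covers a birational map of the bases and is an isomorphism on the generic fibres. The {\itshape pliability} $\mathcal{P}(X)$ is the set of square equivalence classes of Mori fibre spaces birational to $X$.

\begin{corollary}[\cite{Sarikyan}]\label{cor}
For $X$ as in Main Theorem \ref{main2} we have $\Bir(X)=\Aut(X)$, and $X$ is neither rational nor birational to a conic bundle. Furthermore $2\leq|\mathcal{P}(X)|\leq9$, and the upper bound is attained by a general $X$.
\end{corollary}

Let us compare the proofs. For Main Theorem \ref{main1}, Sarikyan projects $X$ from a singular point. After eight blow-ups and twenty-eight flops he reaches a standard conic bundle over a del Pezzo surface of degree $2$, and he checks his generality assumptions on a computed example. We keep his projection, but observe that the conic bundle can be written down at once as the complete intersection \eqref{eq:Y} in $(\P^2)^3$. The theorems of Bertini and Lefschetz then replace both the flops and the example. As in \cite{Sarikyan}, we conclude by the classical criterion on Prym varieties. The recent preprint \cite{CKPZ} gives a more general criterion by means of quantum cohomology. It also takes a standard conic bundle as its input, and we do not use it.

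For Main Theorem \ref{main2}, the proof in \cite{Sarikyan} determines the flopping curves and their normal bundles, and it treats maps from $U_i$ by quoting a theorem of T.~Okada on singular del Pezzo fibrations \cite{Okada}. We need neither step. Their place is taken by two elementary facts: an inequality between the multiplicities of a linear system at two fixed points (Lemma \ref{lem:two}), and the freeness of $|-2K_{\widetilde X_i}|$ (Lemma \ref{lem:free}). These produce the links, exclude the singular points of $U_i$, and bound the multiplicities of curves in all fibres of $f_i$ at once. We also exclude curves on $X$ without blowing them up.

The pencils defining the links, the use of $|2H|$ at smooth points, and the use of transversals to two skew lines are taken from \cite{Sarikyan}. Excluding a curve by means of its residual curve goes back to V.~Iskovskikh \cite{Isk80}. The summation over fibres in Proposition \ref{prop:U} is the method of A.~Pukhlikov \cite{Puk98}, in the numerical form used in \cite{Corti00} and \cite{Okada}. We include a proof of the local inequality on which it rests. Apart from textbook material, the two main theorems depend only on Bayle's equations, Theorem \ref{thm:prym}, the basic properties of threefold flops, and the Noether-Fano inequality.

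\section{The Quotient of an Intersection of Three Quadrics}

\subsection{A Criterion of Non-rationality}
A conic bundle $Y\to S$ over a surface is {\itshape standard} if it is flat, $Y$ and $S$ are smooth, and $\rho(Y)=\rho(S)+1$. Its {\itshape degeneration curve} $\Delta\subset S$ parametrises the singular fibres.

\begin{theorem}[\cite{CG}, \cite{Beauville}, \cite{Shokurov}]\label{thm:prym}
Let $Y\to S$ be a standard conic bundle over a rational surface. Suppose that $\Delta$ is a smooth connected curve of genus at least $7$ which is neither hyperelliptic nor trigonal. Then $Y$ is not rational.
\end{theorem}

Indeed, the intermediate Jacobian of $Y$ is the Prym variety of an \'etale double covering of $\Delta$. By \cite[Main Theorem]{Shokurov} it is not a product of Jacobians; see also \cite[Theorem 7.5]{Prokhorov}. The other exceptions in that theorem, quasi-trigonal curves and plane quintics, are singular or have genus $6$.

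\subsection{A Standard Conic Bundle Birational to $X$}
Let $V$ be a smooth intersection of three quadrics. By \cite[Section 6.1.5]{Bayle} its equations are
\[
P(x_0,x_1,x_2,x_3)+Q(y)=0,
\]
where $y=(y_1,y_2,y_3)$ and $P$, $Q$ are triples of quadratic forms. The involution $\sigma$ changes the sign of $y$, and its fixed points lie in $\{y=0\}$.

Move $p_1$ to $(1:0:\ldots:0)$. Then $P$ is linear in $x_0$. The three coefficients of $x_0$ are independent linear forms in $x_1,x_2,x_3$, since $V$ is smooth at $p_1$. Taking them as new coordinates $z=(z_1,z_2,z_3)$, we bring the equations of $V$ to the vector form
\begin{equation}\label{eq:V}
x_0z+R(z)+Q(y)=0,
\end{equation}
where $R$ is again a triple of quadratic forms. A general $X$ corresponds to a general pair $(R,Q)$, and from now on we take this pair to be general.

Equation \eqref{eq:V} is a linear dependence between three vectors in $\mathbb{C}^3$. We introduce a covector $\lambda$ which vanishes on all of them, and put
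\begin{equation}\label{eq:Y}
\begin{aligned}
S&=\{\lambda\cdot z=\lambda\cdot R(z)=0\}\subset\P^2_z\times\P^2_\lambda,\\
Y&=\{\lambda\cdot Q(y)=0\}\subset S\times\P^2_y.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:standard}
The surface $S$ is a del Pezzo surface of degree $2$, and $Y\to S$ is a standard conic bundle. Its degeneration curve $\Delta$ is smooth and connected, has genus $7$, and is a double covering of an elliptic curve.
\end{proposition}
\begin{proof}
The surface $S$ is a general divisor of bidegree $(2,1)$ on the smooth threefold $\{\lambda\cdot z=0\}$, so it is smooth and irreducible. Let $\phi\colon S\to\P^2_\lambda$ be the projection. Adjunction gives $-K_S\sim\phi^*\O(1)$. The fibre of $\phi$ over $\lambda$ is the intersection of a line and a conic. For a fixed $\lambda$, it takes three linear conditions on $R$ for the conic to contain the line, so for a general $R$ this happens for no $\lambda\in\P^2$. Thus $\phi$ is finite of degree $2$, and $S$ is a del Pezzo surface of degree $2$.

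The threefold $Y$ is a general member of the linear system on $S\times\P^2_y$ spanned by the monomials $\lambda_iy_jy_k$, which is ample and base point free. Hence $Y$ is smooth and irreducible, and $\rho(Y)=\rho(S)+1$ by the Lefschetz theorem. The components of $Q$ are linearly independent, so every fibre of $Y\to S$ is a conic.

Finally, $\Delta=\phi^{-1}(C)$, where $C=\{\det(\lambda\cdot Q)=0\}\subset\P^2_\lambda$. The singular conics form a cubic hypersurface in $\P^5$ which is smooth outside a surface. The curve $C$ is a general plane section of it, so $C$ is a smooth cubic. Replacing $Q$ by $AQ$ with $A\in\mathrm{GL}_3(\mathbb{C})$ moves $C$ by an arbitrary projective transformation and does not change $S$. So for a general $Q$ the cubic $C$ is transverse to the branch curve of $\phi$. Hence $\Delta$ is a smooth member of $|-3K_S|$. It is connected because it is ample, and $2g(\Delta)-2=6K_S^2=12$.
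\end{proof}

\begin{proposition}\label{prop:birational}
The threefolds $X$ and $Y$ are birational.
\end{proposition}
\begin{proof}
By \eqref{eq:V}, the cross product defines a $\sigma$-invariant rational map
\[
V\dashrightarrow Y,\qquad (x_0:z:y)\mapsto\bigl(z,\ z\times R(z),\ y\bigr).
\]
Take a general point $(z,\lambda,y)\in Y$. The vectors $z$ and $R(z)$ form a basis of the plane $\lambda^\perp$, so $Q(y)=\alpha z+\beta R(z)$ for unique $\alpha$ and $\beta$. Here $\beta\neq0$, because $Q$ defines a finite morphism $\P^2\to\P^2$ and $y$ is a general point of a conic. The preimages of $(z,\lambda,y)$ are the points $(x_0:z:ty)$ with $x_0z+R(z)+t^2Q(y)=0$, that is, with $t^2=-1/\beta$ and $x_0=\alpha/\beta$. They form one orbit of $\sigma$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Suppose that there is a morphism $\Delta\to\P^1$ of degree $d\in\{2,3\}$. It cannot factor through the double covering $\Delta\to C$, since $C$ is not rational. So $\Delta$ maps birationally onto its image in $C\times\P^1$, and the Castelnuovo-Severi inequality gives
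\[
7=g(\Delta)\leq 2g(C)+(2-1)(d-1)\leq4.
\]
Hence $\Delta$ is neither hyperelliptic nor trigonal. By Theorem \ref{thm:prym} and Propositions \ref{prop:standard} and \ref{prop:birational}, the threefold $X$ is not rational.
\end{proof}

\section{The Quotient of a Double Quadric}
From now on $X$ is any threefold as in Main Theorem \ref{main2}. By \cite[Section 6.1.6]{Bayle},
\[
V=\{P_2(x_0,\ldots,x_4)=0,\ x_5^2=P_4(x_0,\ldots,x_4)\}\subset\P(1^5,2),
\]
where $\sigma$ changes the signs of $x_3,x_4,x_5$, and $P_2$, $P_4$ are invariant forms of degrees $2$ and $4$. The points $p_i$ are cut out by $x_3=x_4=x_5=0$. The quadric $Q=\{P_2=0\}\subset\P^4$ is smooth because $V$ is. Let $g\colon V\to Q$ be the double covering.

We have $\O_V(-K_V)=\O_V(1)$, $-K_V^3=4$ and $\Pic(V)=\mathbb{Z}K_V$. So $X$ is $\Q$-factorial, $\Pic(X)=\mathbb{Z}H$ and $H^3=2$. The sections of $dH$ are the invariant forms of degree $d$. In particular $|2H|$ is base point free. The involution acts as $-1$ on the tangent space at each $p_i$, so an invariant function vanishing at $p_i$ vanishes there to order at least $2$.

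To a mobile linear system $\M$ on $X$ we attach the integers $n>0$ and $m_1,\ldots,m_8\geq0$ defined by
\[
\pi^*\M\subset|-nK_V|,\qquad m_i=\mult_{p_i}\pi^*\M.
\]
The strict transform of $\M$ on a birational model $T$ is denoted by $\M_T$.

\subsection{The Eight Sarkisov Links}

\begin{lemma}\label{lem:two}
For every mobile linear system on $X$ and all $i\neq j$ we have $m_i+m_j\leq2n$.
\end{lemma}
\begin{proof}
Let $S\subset V$ be cut out by a linear form in $x_0,x_1,x_2$ vanishing at $p_i$ and $p_j$. A general $M\in\pi^*\M$ meets $S$ in a curve. The invariant quadratic forms vanishing at $p_i$ and $p_j$ include $x_3^2$, $x_4^2$ and all conics in $x_0,x_1,x_2$ through these points, so they have no other common zero on $V$. A general one therefore cuts out a surface $D$ with $D\cap S\cap M$ finite. Both $D$ and $S$ have multiplicity at least $2$ at $p_i$ and $p_j$, whence
\[
8n=D\cdot S\cdot M\geq4m_i+4m_j.\qedhere
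\]
\end{proof}

Fix $i$ and omit it from the notation for the link. Choose $x_0,x_1,x_2$ so that $p_i=(1:0:\ldots:0)$. The Kawamata blow-up $\kappa\colon\widetilde X\to X$ of $q_i$ is the quotient of the blow-up of $p_i$. The threefold $\widetilde X$ is smooth along the exceptional divisor $E\cong\P^2$, and
\[
E^3=4,\qquad -2K_{\widetilde X}\sim2\kappa^*H-E,\qquad \M_{\widetilde X}\sim_{\Q}n\kappa^*H-\tfrac{m_i}{2}E.
\]

\begin{lemma}\label{lem:free}
The linear system $|-2K_{\widetilde X}|$ is base point free.
\end{lemma}
\begin{proof}
The invariant quadratic forms vanishing at $p_i$ give members of $|2\kappa^*H-E|$, and they have no other common zero on $V$. In the chart $x_0=1$ they generate the ideal $(x_1,x_2,x_3^2,x_3x_4,x_4^2)$. This ideal contains $P_4=x_5^2$, since $P_4$ is invariant and vanishes at $p_i$. The functions $x_1,x_2$ vanish to order at least $2$, so $x_3,x_4,x_5$ are local coordinates at $p_i$. Hence the conics cut out on $E$ include $x_3^2$, $x_4^2$ and $x_5^2$, which have no common zero.
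\end{proof}

Let $\H_i\subset|H|$ be the pencil spanned by $x_1$ and $x_2$. Its members are irreducible and reduced, because $\Pic(V)=\mathbb{Z}K_V$. It has $n=1$ and $m_i\geq2$, so Lemma \ref{lem:two} gives $m_i=2$ and $m_j=0$ for $j\neq i$. Its strict transform on $\widetilde X$ thus has class $F=\kappa^*H-E$ and has no base points at the singular points of $\widetilde X$. Writing $K$ for the canonical class, we find $F^3=-2$ and
\begin{equation}\label{eq:numbers}
(-K)^3=\tfrac32,\qquad K^2\cdot F=1,\qquad K\cdot F^2=0.
\end{equation}

We use the following facts about flops \cite[Theorem 2.4]{Kollar}, \cite[Theorems 6.14 and 6.15]{KM}. A small extremal $K$-trivial contraction of a $\Q$-factorial terminal threefold has a flop. The new threefold is $\Q$-factorial and terminal, has the same Picard rank, and is smooth along the flopped curves if the old one is smooth along the flopping curves.

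\begin{proposition}\label{prop:link}
There is a flop $\psi\colon\widetilde X\dashrightarrow U$ after which $\H_i$ defines a Mori fibre space $f\colon U\to\P^1$ with general fibre a del Pezzo surface of degree $1$. The system $|-2K_U|$ is base point free, and \eqref{eq:numbers} holds on $U$. The map $X\dashrightarrow U$ is an isomorphism near the points $q_j$ with $j\neq i$, and $U$ has no other singular points.
\end{proposition}
\begin{proof}
Two members of the pencil on $\widetilde X$ intersect in an effective cycle of degree $0$ with respect to the nef divisor $-K$, and of degree $-2$ with respect to $F$. So there are $K$-trivial curves. As $\rho(\widetilde X)=2$, they span one ray, and $F$ is negative on it. Thus they all lie in the base locus of the pencil. By Lemma \ref{lem:free} they are the exceptional curves of a small contraction, and they lie in the smooth locus. Let $\psi$ be the flop. The assertion about singular points follows.

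The system $|-2K_U|$ is pulled back from the common contraction. So it is free, and it is trivial only on the flopped curves. The numbers \eqref{eq:numbers} do not change, since they can be computed on a general member of $|-2K|$, which misses the flopping curves.

On $U$ the base locus of the pencil is contained in the flopped curves, and $F$ is positive on them. So $F$ is nef. From $-K_U\sim_{\Q}F+\frac12E$ we get
\[
0=-K_U\cdot F^2=F^3+\tfrac12E\cdot F^2,
\]
and therefore $F^3=0$. Hence two members of the pencil are disjoint, and it defines a morphism $f\colon U\to\P^1$ with irreducible general fibre. No flopped curve lies in a fibre, so $-K_U$ is $f$-ample. Since $\rho(U)=2$ and $K_U^2\cdot F=1$, we are done.
\end{proof}

\subsection{Local Inequalities}
Let $\M$ be a mobile linear system on a $\Q$-factorial terminal threefold $Y$, and let $\mu>0$. For an exceptional prime divisor $G$ over $Y$ with valuation $v_G$ and discrepancy $a(G)$, put
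\[
e(G)=\tfrac1\mu v_G(\M)-a(G).
\]
For a resolution $\alpha\colon T\to Y$ we then have
\begin{equation}\label{eq:crepant}
K_T+\tfrac1\mu\M_T\sim_{\Q}\alpha^*\bigl(K_Y+\tfrac1\mu\M\bigr)-\sum e(G)G,
\end{equation}
the sum being over the $\alpha$-exceptional divisors. The centre of a divisor with $e(G)>0$ is a {\itshape non-canonical centre} of $(Y,\frac1\mu\M)$. Recall that $\M$ has multiplicity greater than $\mu$ along every non-canonical centre which is not a singular point of $Y$.

If $|D|$ is base point free and $C$ is an irreducible curve with $D\cdot C>0$, then through any point $o$ there is a member of $|D|$ not containing $C$. Hence
\begin{equation}\label{eq:mult}
\mult_oC\leq D\cdot C.
\end{equation}

The next lemma is the simplest case of a result of Y.~Kawamata \cite{Kawamata}.

\begin{lemma}\label{lem:half}
Let $q\in Y$ be a point of type $\frac12(1,1,1)$, and let $m$ be the multiplicity at the origin of the pull-back of $\M$ to the smooth local double covering. If $m\leq\mu$, then no non-canonical centre contains $q$.
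\end{lemma}
\begin{proof}
The exceptional plane $E$ of the Kawamata blow-up has $e(E)=\frac12(m/\mu-1)\leq0$. The strict transform of a general member of $\M$ cuts out a curve of degree $m$ on $E$, so its multiplicity is at most $\mu$ at all points near $E$. The pair on the blow-up is therefore canonical near $E$, and so $(Y,\frac1\mu\M)$ is canonical near $q$.
\end{proof}

Part 1) of the following lemma is Pukhlikov's $4n^2$-inequality, and part 2) is a form of Corti's inequality \cite[Theorem 3.12]{Corti00}. The proof is Pukhlikov's count of multiplicities \cite{Puk98}, \cite{Puk00}.

\begin{lemma}\label{lem:local}
Suppose that $e=e(G)>0$ and that the centre of $v=v_G$ is a smooth point $o\in Y$. Let $Z=M_1\cdot M_2$ for general $M_1,M_2\in\M$.
\begin{itemize}
\item[\textup{1)}] We have $\mult_oZ>4\mu^2$.
\item[\textup{2)}] Let $F$ be an effective divisor through $o$. Let $Z=Z'+Z''$, where both cycles are effective, $\mult_oZ'\leq\mu^2$, and $Z''$ is supported in $F$. Then
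\[
\mult_oZ''\geq\Bigl(3+\frac{4e}{v(F)}\Bigr)\mu^2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_N\to\ldots\to Y_0=Y$ be the sequence in which $Y_j\to Y_{j-1}$ is the blow-up of the centre $O_{j-1}$ of $v$, taken near its generic point. Its exceptional divisor is $E_j$, and $E_N=G$. The centres $O_0,\ldots,O_{L-1}$ are points and the remaining ones are curves. Multiplicities along $O_j$ always refer to strict transforms. Put
\[
r_j=v(E_j),\qquad \nu_j=\mult_{O_{j-1}}\M,\qquad s=\sum_{j\leq L}r_j,\qquad s'=\sum_{j\leq N}r_j.
\]
For an effective divisor $D$ on $Y_k$ with $k<N$ we have $v(D)=\sum_{j>k}r_j\mult_{O_{j-1}}D$. In particular $r_1\geq\ldots\geq r_N$ and $v(\M)=\sum r_j\nu_j$. Similarly $a(G)=s+s'$.

For an effective $1$-cycle $C$ on $Y_k$ with $k\leq L$, put
\[
w_k(C)=\sum_{k<j\leq L}r_j\mult_{O_{j-1}}C.
\]
The multiplicities of a curve do not grow when points are blown up. Hence $w_0(C)\leq s\mult_oC$, and for $k<L$
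\begin{equation}\label{eq:w}
w_k(C)\leq v(D)\mult_{O_k}C\quad\text{if $C$ is supported in $D$.}
\end{equation}

For $j\leq L$ let $Z_j$ be the intersection cycle of the strict transforms of $M_1$ and $M_2$ on $Y_j$. It is the sum of the strict transform of $Z_{j-1}$ and an effective cycle $C_j$ in $E_j\cong\P^2$. Intersecting with $E_j$, we see that $C_j$ has degree $d_j=\mult_{O_{j-1}}Z_{j-1}-\nu_j^2$. Therefore
\[
w_{j-1}(Z_{j-1})-w_j(Z_j)=r_j\nu_j^2+\bigl(r_jd_j-w_j(C_j)\bigr).
\]
For $j<L$ the bracket is non-negative, by \eqref{eq:w} with $D=E_j$. For $j=L$ it equals $r_Ld_L$, which is at least $\sum_{j>L}r_j\nu_j^2$. Indeed, if $L<N$, then the coefficient of the curve $O_L$ in $C_L$ is at least $\sum_{j>L}\nu_j^2$, by Noether's formula for intersection multiplicities at the generic point of $O_L$. Summing over $j$ and using the Cauchy-Schwarz inequality, we obtain
\[
w_0(Z)\geq\sum_{j\leq N}r_j\nu_j^2\geq\frac{v(\M)^2}{s'}=\frac{(s+e+s')^2}{s'}\mu^2\geq4(s+e)\mu^2.
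\]
This gives 1). In case 2) we have $w_0(Z')\leq s\mu^2$, so
\[
\min\{s,v(F)\}\mult_oZ''\geq w_0(Z'')\geq(3s+4e)\mu^2,
\]
and the claim follows.
\end{proof}

\subsection{Mobile Linear Systems on $X$}
We return to a mobile system $\M$ on $X$, with its numbers $n$ and $m_i$.

\begin{proposition}\label{prop:X}
If $m_i\leq n$ for all $i$, then the pair $(X,\frac1n\M)$ is canonical.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:half}, any non-canonical centre lies in the smooth locus. Let $Z$ be the intersection of two general members of $\M$, so that $H\cdot Z=2n^2$. By \eqref{eq:mult} with $D=2H$, the multiplicities of $Z$ are at most $4n^2$. So the centre is not a point, by Lemma \ref{lem:local}.

Suppose that it is a curve $C$. Then $m=\mult_C\M>n$, and $2n^2\geq m^2H\cdot C$ gives $H\cdot C=1$. The curve $\Gamma=\pi^{-1}(C)$ has anticanonical degree $2$, and $\sigma$ acts on it freely. Since every involution of $\P^1$ has a fixed point, $g$ cannot map $\Gamma$ birationally onto a smooth conic. So either $\Gamma$ is a double covering of a line, or $\Gamma=\Gamma_1\cup\Gamma_2$ and $g$ maps the $\Gamma_k$ isomorphically onto distinct lines $\ell_k$.

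Assume first that $g(\Gamma)$ is one line or a pair of skew lines. Then for infinitely many lines $\ell\subset Q$ the curve $g^{-1}(\ell)$ passes through two distinct points of $\Gamma$. In the first case take lines through general points of $g(\Gamma)$. In the second, join a point $x\in\ell_1$ to a point of $\ell_2$ lying in the tangent hyperplane to $Q$ at $x$. We can choose $\ell$ so that no component of $g^{-1}(\ell)$ lies in the base locus of $\pi^*\M$. Then $2n=\pi^*\M\cdot g^*\ell\geq2m$, which is false.

Assume now that $\ell_1$ and $\ell_2$ meet at a point $x$. The set $\Gamma_1\cap\Gamma_2$ is $\sigma$-invariant and has at most one point, so it is empty. Thus $g$ is \'etale over $x$. The hyperplanes containing $\ell_1\cup\ell_2$ cut out a pencil on $V$ with base curve
\[
g^{-1}(\ell_1\cup\ell_2)=\Gamma\cup\Gamma',
\]
where $\Gamma'$ is the image of $\Gamma$ under the involution of $g$. This curve is reduced. Its embedding dimension is at most $2$ everywhere, since it is nodal over $x$ and is a double covering of a smooth curve elsewhere. So each of its finitely many singular points is singular on at most one member of the pencil, and a general member $S$ is a smooth K3 surface.

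For a general $M\in\pi^*\M$, the divisor $M|_S-n\Gamma$ is effective, contains $\Gamma$, and is linearly equivalent to $n\Gamma'$. But $\Gamma'$ is a disjoint union of two $(-2)$-curves, so $n\Gamma'$ is the only member of $|n\Gamma'|$. This is a contradiction.
\end{proof}

On the model $U=U_i$ of Proposition \ref{prop:link} we have
\begin{equation}\label{eq:class}
\M_U\sim_{\Q}-\mu K_U+aF,\qquad\text{where}\quad\mu=2n-m_i,\quad a=m_i-n.
\end{equation}

\begin{proposition}\label{prop:U}
Suppose that $n<m_i<2n$. Then for every resolution $\alpha\colon T\to U$ the divisor $K_T+\frac1\mu\M_T$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
\end{proposition}
\begin{proof}
Write $F_t$ for the fibre of $f$ over $t\in\P^1$, and $Z$ for the intersection of two general members of $\M_U$. By \eqref{eq:numbers} and \eqref{eq:class},
\[
F\cdot Z=\mu^2,\qquad -K_U\cdot F\cdot\M_U=\mu,\qquad -2K_U\cdot Z=3\mu^2+4a\mu.
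\]

Lemma \ref{lem:two} says that $m_j\leq\mu$ for $j\neq i$. So by Lemma \ref{lem:half} all non-canonical centres of $(U,\frac1\mu\M_U)$ lie in the smooth locus. Suppose that one of them is a curve $C$, so that $\mult_C\M_U>\mu$. If $F\cdot C>0$, then $F\cdot Z>\mu^2$. If $C\subset F_t$, then $-K_U\cdot C$ is a positive integer, and $-K_U\cdot F_t\cdot\M_U>\mu$ because $-K_U$ is nef. Both are false, so all these centres are smooth points.

Let $I\subset\P^1$ be the finite set of those $t$ for which $F_t$ contains the centre of an $\alpha$-exceptional divisor $G$ with $e(G)>0$. For $t\in I$ let $\lambda_t$ be the largest value of $e(G)/v_G(F_t)$ among these divisors. By \eqref{eq:crepant},
\[
K_T+\tfrac1\mu\M_T\sim_{\Q}\Bigl(\frac a\mu-\sum_{t\in I}\lambda_t\Bigr)\alpha^*F+\Bigl(\sum_{t\in I}\lambda_t\alpha^*F_t-\sum e(G)G\Bigr).
\]
The second summand is effective, so it suffices to show that $\sum\lambda_t\leq a/\mu$. As $a>0$, we may assume that $I$ is not empty.

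Fix $t\in I$, and let $o\in F_t$ be the centre of a divisor on which $\lambda_t$ is attained. Let $Z_t$ be the part of $Z$ supported in $F_t$. Then $\mult_o(Z-Z_t)\leq F_t\cdot(Z-Z_t)=\mu^2$. The system $|-2K_U|$ is free and is positive on curves in fibres. So \eqref{eq:mult} and part 2) of Lemma \ref{lem:local} give
\[
-2K_U\cdot Z_t\geq\mult_oZ_t\geq(3+4\lambda_t)\mu^2.
\]
Summing over $I$ and using that $-K_U$ is nef, we get
\[
3\mu^2+4a\mu\geq3\mu^2+4\mu^2\sum_{t\in I}\lambda_t,
\]
as required.
\end{proof}

\subsection{Mori Fibre Spaces Birational to $X$}
We use the Noether-Fano inequality \cite[Theorem 4.2]{Corti95} in the following form. Let $\Phi\colon X\dashrightarrow W$ be a birational map of $\Q$-factorial terminal Fano threefolds of Picard rank $1$, and let $\M\sim_{\Q}-nK_X$ be the strict transform of a very ample system $|-kK_W|$. If $(X,\frac1n\M)$ is canonical, then $\Phi$ is an isomorphism.

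\begin{proof}[Proof of Main Theorem \ref{main2}]
The links are given by Proposition \ref{prop:link}. Let $\Phi\colon X\dashrightarrow W$ be a birational map to a Mori fibre space $h\colon W\to B$. If $B$ is a point, let $\M_W$ be a very ample system $|-kK_W|$. Otherwise let $\M_W$ be the pull-back of a very ample system on $B$. Let $\M$ be its strict transform on $X$, and choose $i$ with $m_i$ maximal. By Lemma \ref{lem:two} we have $m_i\leq2n$.

Take a common resolution $T$ of $X$, $U=U_i$ and $W$, with morphisms $\alpha\colon T\to U$ and $\beta\colon T\to W$. Since $W$ is terminal and $\M_W$ is free, for every rational $c>0$ we have
\begin{equation}\label{eq:W}
K_T+c\M_T\sim_{\Q}\beta^*(K_W+c\M_W)+\sum b_GG,\qquad b_G>0,
\end{equation}
where $G$ runs over all $\beta$-exceptional divisors. We note the following.

\smallskip
$(*)$ {\itshape If $K_T+c\M_T$ is $\Q$-linearly equivalent to an effective $\Q$-divisor, then $B$ is a point and $K_W+c\M_W$ is nef.}
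\smallskip

Indeed, $K_W+c\M_W$ is then also equivalent to an effective $\Q$-divisor. If $\dim B>0$, it is negative on all curves in the fibres of $h$, which is impossible as these cover $W$. So $B$ is a point, and effective divisors on $W$ are nef.

\smallskip
{\scshape Case 1: $m_i\leq n$.} The pair $(X,\frac1n\M)$ is canonical by Proposition \ref{prop:X}. By \eqref{eq:crepant} we can apply $(*)$ with $c=1/n$. So $B$ is a point, and $\Phi$ is an isomorphism by the Noether-Fano inequality.

\smallskip
{\scshape Case 2: $n<m_i<2n$.} By Proposition \ref{prop:U} we can apply $(*)$ with $c=1/\mu$. Take a general very ample curve on a general fibre $F$ of $f$. It misses the locus over which $\alpha$ is not an isomorphism, since this locus meets $F$ in finitely many points. Let $\Gamma\subset T$ be its preimage. It is not contained in the exceptional locus of $\beta$, and by \eqref{eq:class}
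\[
(K_T+\tfrac1\mu\M_T)\cdot\Gamma=\tfrac a\mu\,\alpha^*F\cdot\Gamma=0.
\]
Every term on the right of \eqref{eq:W} is non-negative on $\Gamma$, so $G\cdot\Gamma=0$ for all $\beta$-exceptional $G$. Hence the non-zero effective divisor $\beta_*\alpha^*F$ has degree $0$ on the curve $\beta(\Gamma)$. This is impossible, since $B$ is a point and so $\rho(W)=1$.

\smallskip
{\scshape Case 3: $m_i=2n$.} Now $\M_U\sim_{\Q}nF$ by \eqref{eq:class}, so the map given by $\M_U$ is constant on the general fibre of $f$. In particular $\M_W$ is not very ample, so $\dim B>0$. Thus $h\circ\chi=\omega\circ f$ for a surjective morphism $\omega\colon\P^1\to B$. The general fibre of $h$ is irreducible, so $\omega$ has degree $1$. As $B$ is normal, $\omega$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first sentence apply Main Theorem \ref{main2} to $W=X$, to $W=\P^3$, and to Mori fibre spaces over surfaces.

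Over a perfect field, a birational map between del Pezzo surfaces of Picard rank $1$, one of which has degree $1$, is an isomorphism \cite{Isk96}. Applying this to the generic fibres, we see that $\chi$ is a square equivalence. So $\mathcal{P}(X)$ consists of the classes of $X,U_1,\ldots,U_8$, and the first differs from the others.

Suppose that $U_i$ and $U_j$ are square equivalent for some $i\neq j$. The induced birational self-map of $X$ is an automorphism, and it takes $\H_i$ to $\H_j$. It takes $q_i$ to $q_j$, because $q_i$ is the only singular point of $X$ in the base locus of $\H_i$. This automorphism acts on $H^0(X,\O_X(H))=\langle x_0,x_1,x_2\rangle$. We obtain a projective transformation of the plane $\{x_3=x_4=x_5=0\}$ which permutes $p_1,\ldots,p_8$ non-trivially. These points are cut out by $P_4$ on the smooth conic $\{P_2=0\}$, so the conic is preserved. For a general $X$ they are eight general points of the conic, and no non-trivial automorphism of $\P^1$ preserves such a set. Hence $|\mathcal{P}(X)|=9$ for a general $X$.
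\end{proof}

\end{document}
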